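\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RCD}{\mathrm{RCD}^{*}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle\nabla #1,\nabla #2\rangle}

\begin{document}

\title[A short proof of the gradient estimate and universal bounds]
{A short proof of the gradient estimate and universal bounds for subcritical equations on $\mathrm{RCD}^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lu's logarithmic gradient estimate and universal bound for the Lane--Emden equation on $\RCD(-K,N)$ spaces. A single argument treats all dimensions and all subcritical exponents. The main point is that a Bernstein estimate for a negative power of the solution, combined with superharmonicity, already forces the Harnack inequality. The proof applies to every positive nonlinearity $f$ such that $t^{-\sigma}f(t)$ is non-increasing and convex for some subcritical $\sigma$. This includes arbitrary positive sums of subcritical powers, for which Lu conjectured the estimate.
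\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
We consider positive solutions of the Lane--Emden equation
\begin{equation}\label{LE}
\Delta u+u^{\alpha}=0,\qquad \alpha\in\mathbb R,
\end{equation}
and, more generally, of
\begin{equation}\label{GE}
\Delta u+f(u)=0.
\end{equation}
For $N\in[1,\infty)$ put
\[
p_S(N)=\frac{N+2}{(N-2)_+},\qquad p(N)=\frac{N+3}{N-1},
\]
where a fraction with zero denominator is $\infty$. The basic result on \eqref{LE} is due to Gidas--Spruck.

\begin{theorem}[\cite{GS}]
On a complete Riemannian manifold of dimension $N\ge3$ with non-negative Ricci curvature, equation \eqref{LE} has no positive solution if $1<\alpha<p_S(N)$.
\end{theorem}

Its local counterparts on Euclidean domains are the universal bounds of Dancer \cite{D} and Serrin--Zou \cite{SZ}. On manifolds, gradient estimates in the style of Cheng--Yau \cite{CY} were first obtained in smaller ranges of exponents, up to $\alpha<p(N)$; see Li \cite{Li} and He--Wang--Wei \cite{HWW}. Lu reached the whole range $\alpha<p_S(N)$, on manifolds in \cite{Lu1} and on $\RCD(-K,N)$ spaces in \cite{Lu2}.

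Above $p(N)$, the Bernstein method controls $|\nabla u|^2/u^2+u^{\alpha-1}$ only after multiplication by a weight $u^{-\beta}$. To remove the weight one needs a Harnack inequality, which is normally a consequence of the estimate being sought. Lu avoids this circle with the regularized weight $(u+\varepsilon)^{-\beta}$. His proof treats $\alpha<p(N)$ separately, uses different auxiliary functions for $N\ge4$ and $N<4$, analyzes their coefficients case by case, and requires a second Bernstein argument when $N<4$. Recently Sun \cite[Theorem 1.2]{Sun} gave another proof on smooth manifolds, for mixtures of powers with exponents in $(1,p_S(N))$. It uses a refined Hessian inequality and again a weight regularized at the scale of the ball.

We show that no regularization is needed: the weighted estimate itself implies the missing Harnack inequality.

\subsection{Main results}
Throughout, $(X,d,\mu)$ is an $\RCD(-K,N)$ space with $K\ge0$, $N\in[1,\infty)$ and $\operatorname{supp}\mu=X$, and $f\in C^2(0,\infty)$ is positive. Suprema are essential suprema. As in \cite{Lu2}, a \emph{positive solution} on an open set is a weak solution in $W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$ that is locally bounded away from zero. Our goal is the following theorem.

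\begin{thm}[{Lu \cite[Theorem 1.1]{Lu2}}]\label{T1}
Let $\alpha\in(-\infty,p_S(N))$. Every positive solution of \eqref{LE} on $B(x_0,2R)$ satisfies
\[
\sup_{B(x_0,R)}\left(\frac{|\nabla u|^2}{u^2}+u^{\alpha-1}\right)\le C(N,\alpha)\left(K+\frac1{R^2}\right).
\]
\end{thm}

This is the case $f(t)=t^\alpha$, $\sigma=\alpha$ of the next statement, which is no harder to prove.

\begin{thm}\label{T2}
Suppose that $t^{-\sigma}f(t)$ is non-increasing and convex on $(0,\infty)$ for some $\sigma<p_S(N)$. Then every positive solution of \eqref{GE} on $B(x_0,2R)$ satisfies
\begin{equation}\label{est}
\sup_{B(x_0,R)}\left(\frac{|\nabla u|^2}{u^2}+\frac{f(u)}u\right)\le C\left(K+\frac1{R^2}\right)
\end{equation}
with $C=C(N,\sigma)$.
\end{thm}

To compare with the results of \cite{Lu2} for general $f$, write
\[
\Lambda=\sup_{t>0}\frac{tf'(t)}{f(t)},\qquad \Pi=\inf_{t>0}\frac{t^2f''(t)}{f(t)}.
\]

\begin{cor}\label{C}
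Estimate \eqref{est} holds with $C=C(N,\Lambda)$ in each of the following cases:\\
{\rm(i)} $\Lambda<p_S(N)$ and $tf'(t)/f(t)$ is non-decreasing;\\
{\rm(ii)} $f(t)=\sum_{i=1}^m k_it^{\alpha_i}$ with $k_i>0$ and $-\infty<\alpha_i<p_S(N)$.
\end{cor}

Part (i) contains Theorems 1.4 and 1.6 of \cite{Lu2} and removes their lower growth and inverse boundedness hypotheses. Part (ii) was conjectured in \cite[Remark 1.7]{Lu2}. On manifolds, with all $\alpha_i>1$, it is the result of Sun mentioned above.

The remaining general theorem of \cite{Lu2} with conclusion \eqref{est} also follows quickly from our lemmas. It is not used in the proofs of the results above.

\begin{thm}[{Lu \cite[Theorem 1.2]{Lu2}}]\label{T3}
If $\Lambda<p(N)$ and $\Pi>-\infty$, then every positive solution of \eqref{GE} on $B(x_0,2R)$ satisfies \eqref{est} with $C=C(N,\Lambda,\Pi)$.
\end{thm}

Here is the proof of Theorem \ref{T2} in outline, at unit scale. Take $n$ slightly larger than $\max\{N,2\}$ and put $w=u^{-2/(n-2)}$. Bochner's inequality gives $\Delta w\le CM$, where $M=\sup w$, and this bounds the Lipschitz constant of $\sqrt{w/M}$. If $w(x)=\tau^2M$, then $u$ is therefore comparable to $u(x)$ on a ball of radius about $\tau$. Since $u$ is superharmonic, it follows that $\inf u\ge c\tau^k u(x)$ for some $k<n-2$. But $\inf u=\tau^{n-2}u(x)$ by the definition of $\tau$. Hence $\tau$ is bounded below, and the estimate follows.

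The new step is this comparison of two powers of $\tau$; the ingredients have a history. The function $P=\Delta w$ goes back to Obata's method \cite{O} and belongs to Lu's family of auxiliary functions. Ciraolo--Farina--Polvara \cite{CFP} use it with an effective dimension $n>N$ to prove Liouville theorems, and for powers $\alpha>1$ on manifolds our Lemma \ref{LP} is a form of their Lemma 2.2. A bound of the type $P\le CM$ appears in \cite[Section 6]{Lu2}, where the Harnack inequality is then assumed. Lower bounds for superharmonic functions are used in \cite{SZ}, and Wu \cite{W} combines them with the maximum principle to prove the Liouville theorem. Lemma \ref{KO} is a Keller--Osserman estimate \cite{Ke,Os}. We prove it with one test function, so the pointwise maximum principle of Zhang--Zhu \cite{ZZ}, on which \cite{Lu2} relies, is not needed.

\medskip
\textbf{Organization of the paper.} Section 2 states the standard facts that we use. Section 3 contains three lemmas. Theorem \ref{T2}, and with it Theorem \ref{T1} and Corollary \ref{C}, is proved in Section 4. Section 5 is a supplement proving Theorem \ref{T3}.

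\section{Preliminaries on $\RCD(K,N)$ spaces}

We refer to \cite{EKS,G} for the definitions. The space $X$ is proper and geodesic, and it remains an $\RCD(-K,N)$ space when $N$ is increased. We assume that $N>1$, which can be arranged in both proofs below, and that $X$ is not a point, since otherwise \eqref{GE} has no positive solution.

\subsection{Weak Laplacian}
For $\Omega\subset X$ open, let $\A(\Omega)$ be the algebra $W^{1,2}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$. For $\varphi,\psi\in\A(\Omega)$ we regard $\Delta\varphi$ and $\psi\Delta\varphi$ as the functionals
\[
(\Delta\varphi)(\zeta)=-\int\ip{\varphi}{\zeta}\,d\mu,\qquad(\psi\Delta\varphi)(\zeta)=(\Delta\varphi)(\psi\zeta)
\]
on compactly supported $\zeta\in\A(\Omega)$. Inequalities are understood by testing with $\zeta\ge0$, so they may be multiplied by non-negative elements of $\A(\Omega)$. The usual rules
\[
\Delta(\varphi\psi)=\varphi\Delta\psi+\psi\Delta\varphi+2\ip{\varphi}{\psi},\qquad
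\Delta F(\varphi)=F'(\varphi)\Delta\varphi+F''(\varphi)|\nabla\varphi|^2
\]
hold for $F\in C^2(\mathbb R)$ \cite[Lemma 3.2]{ZZ}. They therefore hold for $F\in C^2(0,\infty)$ when $\varphi$ is positive and locally bounded away from zero.

\subsection{Consequences of the curvature-dimension condition}
We use three facts, all classical on manifolds.

\begin{lem}[{Bochner's inequality, \cite[Theorem 3.5]{ZZ}}]\label{Bo}
If $\varphi\in\A(\Omega)$ and $\Delta\varphi\in\A(\Omega)$, then $|\nabla\varphi|^2\in\A(\Omega)$ and
\[
\tfrac12\Delta|\nabla\varphi|^2\ge\tfrac1N(\Delta\varphi)^2+\ip{\varphi}{\Delta\varphi}-K|\nabla\varphi|^2.
\]
\end{lem}

\begin{lem}[{Laplacian comparison, \cite[Section 5, Remark 5.17]{G}}]\label{La}
The function $\rho=d(x,\cdot)$ satisfies $|\nabla\rho|=1$ a.e., and
\[
\Delta\rho^2\le2N+2\sqrt{NK}\,\rho\quad\text{on }X,\qquad
\Delta\rho\le\frac{N-1}{\rho}+\sqrt{NK}\quad\text{on }X\setminus\{x\}.
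\]
\end{lem}

\begin{lem}[{Sobolev-to-Lipschitz property, \cite[Theorem 6.2]{AGS}, \cite{AGMR}}]\label{SL}
If $\varphi\in\A(\Omega)$ and $|\nabla\varphi|\in L^\infty_{\rm loc}(\Omega)$, then $\varphi$ has a locally Lipschitz representative. If moreover $|\nabla\varphi|\le L$ a.e.\ on $B(x,r)\subset\Omega$, where $L>0$, then $|\varphi(y)-\varphi(x)|\le L\,d(x,y)$ for all $y\in B(x,r)$.
\end{lem}

The references give Lemma \ref{SL} for functions on $X$. The first local assertion follows with a cut-off. For the second, apply the global statement to $\min\{|\varphi-\varphi(z)|,\,L(\delta-d(z,\cdot))_+\}$ with $\delta$ small. This bounds the slope of $\varphi$ by $L$ at each $z\in B(x,r)$, and one integrates along a geodesic from $x$ to $y$.

A positive solution $u$ of \eqref{GE} on $\Omega$ has $\Delta u=-f(u)\in\A(\Omega)$. By Lemmas \ref{Bo} and \ref{SL}, $|\nabla u|^2\in\A(\Omega)$ and we may take $u$ continuous.

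\section{Basic elliptic inequality and lemmas}

The first lemma is the only use of Bochner's inequality in the estimate of Theorem \ref{T2}.

\begin{lem}\label{LP}
Let $n>\max\{N,2\}$ and suppose that $\Psi(t)=t^{-p_S(n)}f(t)$ is non-increasing and convex. For a positive solution $u$ of \eqref{GE} on $\Omega$, set
\[
\beta=\frac2{n-2},\qquad\theta=\frac nN-1>0,\qquad w=u^{-\beta},\qquad P=\Delta w.
\]
Then $P\in\A(\Omega)$, $P$ is locally bounded away from zero, and
\begin{gather}
|\nabla w|^2\le wP,\qquad \frac Pw\ge\beta\left(\frac{|\nabla u|^2}{u^2}+\frac{f(u)}u\right),\label{P1}\\
\Delta P\ge\left(\theta\frac Pw-2K\right)P-n\sqrt{\frac Pw}\,|\nabla P|.\label{P2}
\end{gather}
\end{lem}

\begin{proof}
The chain rule gives
\[
\frac Pw=\beta(\beta+1)\frac{|\nabla u|^2}{u^2}+\beta\frac{f(u)}u.
\]
Since $(\beta+1)/\beta=n/2$ and $2\beta+1=p_S(n)$, this can be written as
\begin{equation}\label{id}
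wP=\frac n2|\nabla w|^2+\beta\Psi(u).
\end{equation}
All assertions except \eqref{P2} follow. Next,
\[
\Delta\Psi(u)=-\Psi'(u)f(u)+\Psi''(u)|\nabla u|^2\ge0.
\]
Take the Laplacian of \eqref{id} and apply Lemma \ref{Bo} to $w$:
\[
w\Delta P+2\ip wP+P^2\ge\frac nNP^2+n\ip wP-nK|\nabla w|^2.
\]
By \eqref{id}, $n|\nabla w|^2\le2wP$. Hence
\[
w\Delta P\ge\theta P^2-2KwP-(n-2)|\nabla w||\nabla P|.
\]
Dividing by $w$ and using $|\nabla w|\le\sqrt{wP}$ gives \eqref{P2}.
\end{proof}

We need the maximum principle only in the following elementary form.

\begin{lem}\label{MP}
Let $Y\in\A(\Omega)$ be such that $Y_+$ has compact support in $\Omega$. If $\Delta Y\ge\xi$, where $\xi\in L^1_{\rm loc}(\Omega)$ is positive a.e.\ on $\{Y>0\}$, then $Y\le0$ a.e.
\end{lem}

\begin{proof}
Testing with $Y_+$ gives $\int\xi Y_+\,d\mu\le-\int|\nabla Y_+|^2d\mu\le0$.
\end{proof}

\begin{lem}\label{KO}
Let $P\in\A(B(x,2r))$ lie between two positive constants. Suppose that
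\[
\Delta P\ge(Q-2K)P-L\sqrt Q\,|\nabla P|\quad\text{and}\quad Q\ge aP\qquad\text{on }B(x,2r),
\]
where $Q$ is a bounded measurable function and $a>0$, $L\ge0$ are constants. Then
\[
aP\le C(N,L)\left(K+r^{-2}\right)\qquad\text{a.e.\ on }B(x,r).
\]
\end{lem}

\begin{proof}
Let $A=1+L^2/2$. By the chain rule and Young's inequality,
\[
\Delta\ln P\ge\frac a2P-2K-A|\nabla\ln P|^2.
\]
On $B(x,2r)$ put $\eta=4r^2-d(x,\cdot)^2$ and $Z=\ln(\eta^2P)$. We have $0<\eta\le4r^2$, $|\nabla\eta|\le4r$ and, by Lemma \ref{La}, $\Delta\eta\ge-2N-4r\sqrt{NK}$. Since $|\nabla\ln P|^2\le2|\nabla Z|^2+8|\nabla\eta|^2/\eta^2$, we obtain
\[
\Delta Z+2A|\nabla Z|^2\ge\frac a2P-2K+2\frac{\Delta\eta}\eta-(2+8A)\frac{|\nabla\eta|^2}{\eta^2}\ge\frac{ae^Z-D}{2\eta^2},
\]
where $D=C(N,L)\,r^4(K+r^{-2})$. Thus $Y=e^{2AZ}-(D/a)^{2A}$ satisfies
\[
\Delta Y\ge Ae^{2AZ}\eta^{-2}\left(ae^Z-D\right),
\]
and the right side is positive where $Y>0$. Because $P$ is bounded, $Y<0$ wherever $\eta$ is small, so $Y_+$ has compact support in $B(x,2r)$. Lemma \ref{MP} gives $a\eta^2P\le D$. Finally, $\eta\ge3r^2$ on $B(x,r)$.
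\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Replacing $N$ by $\max\{N,2\}$ does not change $p_S(N)$, so assume $N\ge2$. Fix $n>N$ with $p_S(n)\ge\sigma$. Then
\[
t^{-p_S(n)}f(t)=t^{\sigma-p_S(n)}\cdot t^{-\sigma}f(t)
\]
is a product of two positive, non-increasing, convex functions, and so has the same three properties. Let $w$ and $P$ be as in Lemma \ref{LP}. Below, $c$, $C$ and $C_0$ are positive constants depending only on $N$ and $n$.

Fix $x\in B(x_0,R)$, write $\rho=d(x,\cdot)$, and set
\[
k=\frac{N+n}2-2\in(0,n-2),\qquad r=\min\left\{\frac R4,\ \frac{n-N}{6\sqrt{NK}}\right\}.
\]
Then $\{\rho\le3r\}$ is a compact subset of $B(x_0,2R)$, and
\begin{equation}\label{r}
Kr^2\le C,\qquad r^{-2}\le C\left(K+R^{-2}\right).
\end{equation}
On $\{0<\rho<3r\}$, Lemma \ref{La} and the choice of $r$ give $\Delta\rho\le(k+1)/\rho$. Hence on this set
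\begin{equation}\label{sub}
\Delta\rho^{-k}=k\rho^{-k-1}\left(\frac{k+1}\rho-\Delta\rho\right)\ge0.
\end{equation}

\emph{Step 1: the estimate on a small ball.}
Let $M=\sup_{B(x,2r)}w$. By \eqref{P2}, Lemma \ref{KO} applies with $Q=\theta P/w$, $a=\theta/M$ and $L=n/\sqrt\theta$. Together with \eqref{P1} and \eqref{r}, it gives a constant $C_0\ge1$ such that
\begin{equation}\label{B}
|\nabla\sqrt w|^2\le P\le\frac{C_0^2M}{r^2}\qquad\text{a.e.\ on }B(x,r).
\end{equation}
Define
\[
\tau=\sqrt{\frac{w(x)}M}\in(0,1],\qquad s=\frac{\tau r}{2C_0}\le\frac r2.
\]
By \eqref{B} and Lemma \ref{SL},
\begin{equation}\label{osc}
\bigl|\sqrt w-\sqrt{w(x)}\bigr|\le\frac{C_0\sqrt M\,s}{r}=\frac12\sqrt{w(x)}\qquad\text{on }\{\rho\le s\}.
\end{equation}
In particular $w\ge\tau^2M/4$ there, and \eqref{B} yields
\begin{equation}\label{small}
\frac Pw\le\frac{4C_0^2}{\tau^2r^2}\qquad\text{a.e.\ on }B(x,s).
\end{equation}

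\emph{Step 2: a lower bound for $\tau$.}
Since $u=(\sqrt w)^{2-n}$, inequality \eqref{osc} also gives $u>2^{2-n}u(x)$ on $\{\rho\le s\}$. Consider
\[
\psi=2^{2-n}u(x)\,s^k\left(\rho^{-k}-(3r)^{-k}\right).
\]
We have $\psi<u$ where $\rho=s$ and where $\rho=3r$. By continuity, $(\psi-u)_+$ has compact support in the annulus $\{s<\rho<3r\}$. In this annulus $\Delta(\psi-u)\ge f(u)>0$ by \eqref{sub}, so $u\ge\psi$ there by Lemma \ref{MP}. Combining this with the bound on $\{\rho\le s\}$, we get
\[
\inf_{B(x,2r)}u\ge2^{2-n}\left(2^{-k}-3^{-k}\right)\Bigl(\frac sr\Bigr)^ku(x)=c\,\tau^ku(x).
\]
On the other hand, by the definitions of $M$ and $\tau$,
\[
\inf_{B(x,2r)}u=M^{-(n-2)/2}=\tau^{n-2}u(x).
\]
Thus $\tau^{n-2-k}\ge c$. As $k<n-2$, this bounds $\tau$ below in terms of $N$ and $n$.

Now \eqref{small}, \eqref{P1} and \eqref{r} give
\[
\frac{|\nabla u|^2}{u^2}+\frac{f(u)}u\le C\left(K+\frac1{R^2}\right)\qquad\text{a.e.\ on }B(x,s).
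\]
Countably many such balls cover $B(x_0,R)$, which proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C}]
For Theorem \ref{T1} take $\sigma=\alpha$, so that $t^{-\sigma}f(t)\equiv1$. For the corollary take $\sigma=\Lambda$ and put $F(t)=t^{-\Lambda}f(t)$. In case (i),
\[
-F'(t)=\left(\Lambda-\frac{tf'(t)}{f(t)}\right)\cdot\frac1t\cdot F(t)\ge0.
\]
So $F$ is non-increasing. The three factors are then non-negative and non-increasing, whence $F$ is convex. In case (ii), $\Lambda=\max_i\alpha_i$ and $F$ is a positive combination of powers with non-positive exponents. In both cases Theorem \ref{T2} applies.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this range no weight is needed. We apply Lemma \ref{KO} to the auxiliary function of \cite[Section 4]{Lu2}.

\begin{proof}[Proof of Theorem \ref{T3}]
After increasing $N$ slightly, we may assume that $N>1$ and still $\Lambda<p(N)$. Choose $b\in(0,\frac2{N-1})$ with $\Lambda-1\le2b$, and put
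\[
v=\ln u,\qquad g=|\nabla v|^2,\qquad h=e^{-v}f(e^v),\qquad S=(1+b)g+h.
\]
Then $\Delta v=-g-h$. If primes on $h$ denote derivatives with respect to $v$, then
\[
h'=f'(u)-h\le2bh,\qquad h''+h'=uf''(u)\ge\Pi h.
\]
The function $\varphi=u^{-b}/b$ has $|\nabla\varphi|^2=u^{-2b}g$ and $\Delta\varphi=u^{-b}S$. Therefore
\begin{align*}
u^{2b}\Delta|\nabla\varphi|^2&=\Delta g-4b\ip vg+2b^2g^2+2bSg,\\
2u^{2b}\ip{\varphi}{\Delta\varphi}&=-2(1+b)\ip vg-2h'g+2bSg.
\end{align*}
Let $\mathcal L=\Delta+2(1-b)\langle\nabla v,\nabla\,\cdot\,\rangle$. Lemma \ref{Bo} for $\varphi$ and the bound $h'\le2b(S-(1+b)g)$ give
\[
\mathcal Lg+2Kg\ge\frac2NS^2-2b^2g^2-2h'g\ge\frac2NS^2-4bSg+(4b+2b^2)g^2\ge2cS^2
\]
for some $c=c(N,b)>0$, because the last quadratic form is positive definite when $0<(N-1)b<2$. Also
\[
\mathcal Lh=(h''+h')g-h'(2bg+h)\ge(\Pi-4b^2)gh-2bh^2\ge-C_1S^2
\]
for some $C_1=C_1(b,\Pi)>0$. Set $\delta=\min\{1,c/C_1\}$ and $G=g+\delta h$. Since $g\le G\le S$, we have $\mathcal LG\ge cG^2-2KG$, and so
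\[
\Delta G\ge(cG-2K)G-2|1-b|\sqrt G\,|\nabla G|.
\]
Apply Lemma \ref{KO} to $G$, with $Q=cG$, $a=c$ and $r=R/4$, at each $x\in B(x_0,R)$. This gives $G\le C(K+R^{-2})$ a.e.\ on $B(x_0,R)$, and \eqref{est} follows from $g+h\le G/\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino and T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{CFP} G. Ciraolo, A. Farina and C. C. Polvara, \emph{Classification results, rigidity theorems and semilinear PDEs on Riemannian manifolds: a P-function approach}, arXiv:2406.13699.

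\bibitem{D} E. N. Dancer, \emph{Superlinear problems on domains with holes of asymptotic shape and exterior problems}, Math. Z. 229 (1998), 475--491.

\bibitem{EKS} M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{G} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{HWW} J. He, Y. Wang and G. Wei, \emph{Gradient estimate for solutions of the equation $\Delta_pv+av^q=0$ on a complete Riemannian manifold}, Math. Z. 306 (2024).

\bibitem{Ke} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

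\bibitem{Li} J. Li, \emph{Gradient estimates and Harnack inequalities for nonlinear parabolic and nonlinear elliptic equations on Riemannian manifolds}, J. Funct. Anal. 100 (1991), 233--256.

\bibitem{Lu1} Z. Lu, \emph{Logarithmic gradient estimate and universal bounds for semilinear elliptic equations revisited}, arXiv:2308.14026.

\bibitem{Lu2} Z. Lu, \emph{Gradient estimate and universal bounds for semilinear elliptic equations on $\RCD(K,N)$ metric measure spaces}, Comm. Partial Differential Equations 51 (2026), 273--313; arXiv:2308.14764.

\bibitem{O} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971), 247--258.

\bibitem{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{SZ} J. Serrin and H. Zou, \emph{Cauchy--Liouville and universal boundedness theorems for quasilinear elliptic equations and inequalities}, Acta Math. 189 (2002), 79--142.

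\bibitem{Sun} L. Sun, \emph{Sharp gradient comparison and rigidity for semilinear equations on manifolds}, arXiv:2610.34207.

\bibitem{W} W. Wu, \emph{Liouville theorem for one kind of elliptic equations on complete Riemannian manifold}, arXiv:2311.01063.

\bibitem{ZZ} H.-C. Zhang and X.-P. Zhu, \emph{Local Li--Yau's estimates on $\RCD(K,N)$ metric measure spaces}, Calc. Var. Partial Differential Equations 55 (2016), Art. 93; arXiv:1602.05347.

\end{thebibliography}

\end{document}
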